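\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cM{{\cal M}}
\def\cV{{\cal V}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cB{{\cal B}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\cG{{\cal G}}
\begin{document}

\title{Compressibility and stability of stationary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With the cosmological constant treated as a pressure, the sign of the adiabatic
compressibility $\beta_S$ of a black hole has so far been found one exact solution
at a time. Here it is related to stability without using an explicit metric.
Consider a smooth family of stationary anti-de Sitter black holes in
Einstein-Maxwell theory, in $D\ge 4$ dimensions, in which a light front sent in
from infinity reaches the horizon without caustics. The product of $\beta_S$ and the
thermodynamic volume is shown to equal the canonical energy of a specific
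perturbation at fixed pressure. A stable black hole therefore has $\beta_S>0$, and a
speed of sound $v_s<c$, unless it is Reissner-Nordstr\"om-AdS, while $\beta_S<0$
implies violation of the local Penrose inequality. For Kerr-AdS black holes with
arbitrary spins it is also shown that $v_s^2>c^2/(D-2)$ at every positive pressure,
and that $v_s^2>c^2/2$ in every dimension when the Hawking-Reall bound holds. Both
bounds are sharp.
\end{abstract}

\maketitle
\section{Introduction}

Black holes have had an entropy and a temperature since the work of Bekenstein
\cite{Bekenstein} and Hawking \cite{Hawking}, but their response functions have
proved an unreliable guide to their dynamics: the Schwarzschild solution has
negative heat capacity and is nevertheless classically stable. The adiabatic
compressibility turns out to be different. Multiplied by the volume, it is exactly
the energy of a particular perturbation of the black hole, and this fixes its sign
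for stable black holes whether or not the metric is known.

When $\Lambda=-8\pi P$ is allowed to vary the mass is an enthalpy
\cite{KRT,Enthalpy,CGKP} and, with $G=c=\hbar=1$,
\beq
dM=TdS+\Omega_i\,dJ_i+\Phi\,dQ+VdP .
\eeq
Dolan \cite{Dolan4} introduced the adiabatic compressibility and the associated
speed of sound,
\beq\label{defs}
\beta_S=-\frac1V\left.\frac{\partial V}{\partial P}\right|_{S,J,Q},\qquad
v_s^{-2}=1+\rho\,\beta_S,\qquad \rho=\frac MV .
\eeq
For four-dimensional Kerr-AdS he found that $\beta_S\ge0$, with equality only when
$J=0$, and that $\frac12\le v_s^2\le1$, the upper bound persisting with charge. He
later showed that $\beta_S\ge 0$ for Kerr-AdS in $D$ dimensions and derived
$v_s^2\ge1/(D-2)$ for $\Lambda=0$, leaving the effect of charge in higher
dimensions open \cite{DolanD,Boyle}. Other exact solutions have been treated in the
same way \cite{DKKMT,Sen}, and negative compressibility has been linked to
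thermodynamic instability in examples \cite{MPD}. These results all come from
differentiating an explicit mass formula. No such formula is available for charged
rotating Einstein-Maxwell black holes in $D>4$ \cite{KNR}, or for black resonators
\cite{IM}.

Three existing ideas will be used instead. Chru\'sciel and Ifsits \cite{CI},
extending \cite{CP}, expressed the mass of data on a null hypersurface in terms of
a renormalised volume of that hypersurface. Hollands and Wald \cite{HW} identified
a second variation of the mass with the canonical energy and made its positivity a
criterion for stability (see \cite{Keir,GHIW} for charge and for $\Lambda<0$).
Figueras, Murata and Reall \cite{FMR} detected instabilities through violations of
a local Penrose inequality. Canonical energy has also been discussed in connection
with reverse isoperimetry \cite{Kumar}, but at fixed volume and pressure, and not
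in relation to compressibility.

We work in $D=n+2\ge4$ dimensions with Lagrangian
$\frac1{16\pi}(R-2\Lambda-F^2)$, where $F=d\cA$, there is no magnetic charge and
$\Lambda=-\frac12n(n+1)\lambda<0$. The conformal boundary has metric
$-\lambda dt^2+\mathring h$, with $\mathring h$ the metric of the unit $n$-sphere.
This sphere has area $\varpi$, and $\oint$ denotes integration over it. A
stationary black hole will mean a solution invariant under a Killing field $\xi$
that generates the future horizon and tends to $\partial_t+X$ at infinity, with
$X=\Omega_i\partial_{\phi_i}$ a rotation. The surface gravity $2\pi T$ and the
potential $\Phi=-\cA(\xi)$ are constant on the horizon, by the zeroth law. No other
symmetry is required.

One geometrical assumption is made: {\it the light rays sent inwards, orthogonally,
from the sphere $t=0$ of the boundary form a smooth null hypersurface $\cN$ up to
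a cross-section $\cB$ of the future horizon.} This is known for the whole
four-dimensional Kerr-Newman-AdS family \cite{ABM,IABM}. It is automatic when the
lapse and the radial metric depend only on a radial coordinate, as in
\cite{KNR,IM}, since $\cN$ is then $t+r_*=0$ with $r_*$ the tortoise coordinate.
It is also an open condition, so it holds near any of these solutions and, in
particular, for slow rotation in every dimension.

Label the generators of $\cN$ by their angles $x^A$ at infinity, let $s$ be any
parameter increasing outwards along them, and drag these coordinates along
$\xi=\partial_v$. This is possible because the inner product of $\xi$ with the
affine tangent is constant, and non-zero, on each generator. In the gauge $\cA_s=0$,
\begin{align}
g&=e^\psi dv\,(2ds-Wdv)+\sigma_{AB}(dx^A-U^Adv)(dx^B-U^Bdv),\nonumber\\
\cA&=\cA_v\,dv+b_A\,dx^A .\label{metric}
\end{align}
Non-stationary fields take the same form, with $v$-dependent coefficients. A prime
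will denote $\partial_s$. The metric $\sigma$, with connection $\nabla$ and scalar
curvature ${\cal R}$, is used to contract indices. Define
$\chi_{AB}=\frac12\sigma'_{AB}$, $\theta=\chi^A{}_A$, $f_{AB}=2\nabla_{[A}b_{B]}$ and
\beq\label{aux}
\zeta_A=\tfrac12\big(\nabla_A\psi-e^{-\psi}\sigma_{AB}U^{B\prime}\big),\qquad
E=e^{-\psi}\big(\cA_v'+U^Ab_A'\big).
\eeq
The outgoing null normal to the sections $s={\rm const}$ is
$l=\partial_v+U^A\partial_A+\frac12W\partial_s$, and its expansion is
$\vartheta=\partial_v\ln\sqrt\sigma+\nabla\!\cdot U+\frac12W\theta$. The field
equations impose the standard characteristic constraints on $\cN$ (the
gravitational ones are equations (3.11), (3.13) and (3.15) of \cite{CI}),
\begin{align}
C&\equiv\theta'-\psi'\theta+|\chi|^2+2|b'|^2=0,\label{C1}\\
C_E&\equiv\frac{(\sqrt\sigma E)'}{\sqrt\sigma}+\nabla^Ab_A'=0,\label{C2}\\
C_A&\equiv\frac{(\sqrt\sigma\zeta_A)'}{\sqrt\sigma}-\nabla_A(\theta+\psi')
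+\nabla^B\chi_{AB}-2f_A{}^Bb'_B+2Eb_A'=0,\label{C3}\\
(\sqrt\sigma\,\vartheta)'&=\sqrt\sigma e^\psi\big(\tfrac12{\cal R}-\nabla\!\cdot\zeta
-|\zeta|^2-E^2-\tfrac12|f|^2+8\pi P\big).\label{C4}
\end{align}
The pressure appears only in the last of these, and there only linearly.

To solve the constraints take $s$ to be the area radius $r$, so that $\sigma=r^2h$
with $\det h=\det\mathring h$. This is allowed because, by (\ref{C1}), $r$ is a
concave function of the affine parameter which tends to infinity, and so is strictly
increasing. The section $\cB$ lies at $r=r_B(x)$. The usual reflecting boundary
conditions are, in this gauge,
\beq\label{falloff}
h=\mathring h+O(r^{-n-1}),\qquad b=O(r^{1-n}),\qquad \psi\to0,
\eeq
and a stationary solution also has $W=O(r^2)$, $U=-X+O(r^{-n-1})$ and
$\cA_v=O(r^{1-n})$. Here $O(r^{-k})$ means $r^{-k}$ times a smooth function of
$1/r$, $x$ and any parameters. Equation (\ref{C1}) becomes
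\beq\label{psi}
\psi'=\frac rn\Big\{\tfrac14{\rm tr}\,(h^{-1}h')^2+\frac2{r^2}h^{AB}b_A'b_B'\Big\}\ge0,
\eeq
so $\psi\le0$ and $\psi=O(r^{-2n})$. Equations (\ref{C2}) and (\ref{C3}) then
determine $E$ and $\zeta$ from the limits $q=\lim r^nE$ and $j_A=\lim r^n\zeta_A$.
The free data are therefore
\beq
z=(r_B,\,h,\,b,\,q,\,j).
\eeq
They fill an open subset of a vector space: write $h=\mathring h\,e^\gamma$, with
$\gamma$ symmetric and trace-free, and regard $r^{n+1}\gamma$ and $r^{n-1}b$ as
smooth functions of $(r_B/r,x)\in[0,1]\times S^n$. The entropy, the charge and the
angular momentum along any rotation $Y$ are
\beq\label{charges}
S=\frac14\oint r_B^n,\qquad Q=\frac1{4\pi}\oint q,\qquad
J(Y)=\frac1{8\pi}\oint j_AY^A,
\eeq
and none of them involves $P$. The symbol $J$ will stand for all the $J(Y)$.

It remains to integrate (\ref{C4}), with the condition that $\cB$ be marginally
trapped. Any solution of the constraints is induced by $v$-independent fields of
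the form (\ref{metric}), obtained by solving for $U$, $\cA_v$ and $W$. The
constraints are components of tensor equations for these fields, so the slicing of
$\cN$ can be changed at will. Choose an {\it adapted} slicing, with $s=s_0$ on
$\cB$ and $s=r$ at large $r$, and set $\vartheta=0$ at $s_0$. At large $r$ one finds
$W=1+\lambda r^2-\mu(x)r^{1-n}+\dots$, and the mass, normalised to vanish for anti-de
Sitter space, is
\beq
\cM=\frac n{16\pi}\oint\mu=\frac1{8\pi}\lim_{r\to\infty}
\Big\{\frac{n\varpi}2\big(r^{n-1}+\lambda r^{n+1}\big)-\oint r^n\vartheta\Big\}.
\eeq
Substituting (\ref{C4}), and integrating $\nabla\!\cdot\zeta$ by parts, gives
\beq\label{affine}
\cM(z;P)=\cM_0(z)+P\,\cV(z),
\eeq
where, with $Z=\frac12{\cal R}+\zeta\cdot\nabla\psi-|\zeta|^2-E^2-\frac12|f|^2$,
\begin{align}
\cM_0&=\frac1{8\pi}\lim_{r\to\infty}\Big\{\frac{n\varpi}2r^{n-1}
-\int_{s_0}^rds\int d^nx\sqrt\sigma\,e^\psi Z\Big\},\label{M0}\\
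\cV&=\lim_{r\to\infty}\Big\{\frac{\varpi r^{n+1}}{n+1}
-\int_{s_0}^rds\int d^nx\sqrt\sigma\,e^\psi\Big\}
=\oint\Big\{\frac{r_B^{n+1}}{n+1}+\int_{r_B}^\infty(1-e^\psi)\,r^ndr\Big\}.\label{vol}
\end{align}
The limits exist by (\ref{falloff}). The last form, in which $\psi$ is that of
(\ref{psi}), follows because the affine element $e^\psi ds$ does not depend on the
slicing, and it shows that $\cV>0$. Equation (\ref{affine}) is the analogue, for a
light front ending on a horizon, of the balance formula of \cite{CI}. Its
importance here is that {\it the same $z$ defines black hole initial data at every
pressure, with the same $S$, $J$ and $Q$, and with a mass linear in $P$.}

We next need the first law for an arbitrary variation of $z$ about a stationary
black hole, at fixed $P$. This is a version of the Iyer-Wald identity \cite{IW},
and it can be derived directly. Consider
\beq\label{Lag}
\cL=\sqrt\sigma\,\big\{-e^\psi(Z+8\pi P)+\tfrac12WC-U^AC_A+2\cA_vC_E\big\}
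\eeq
as a function of $\sigma,\psi,b,\zeta$ and $E$ in adapted slicing, with $W$, $U$
and $\cA_v$ frozen at their stationary values. On data obeying the constraints,
$8\pi\cM$ is $\int\cL$ plus a subtraction that does not depend on the data.

The stationary solution satisfies the Euler-Lagrange equations of $\cL$. Those for
$\zeta$ and $E$ are just (\ref{aux}), so these two fields can be eliminated. Let
$\cG_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-8\pi T_{\mu\nu}$. Then
$\cG(\partial_s,\partial_s)=-C$, $\cG(\partial_s,\partial_A)=C_A$, and
$\sqrt\sigma\,\cG(\partial_s,l)$ is the left side of (\ref{C4}) minus the right.
Since $\partial_v=l-U^A\partial_A-\frac12W\partial_s$, any $v$-independent fields
obey
\beq
\cL\simeq\sqrt{-g}\,\cG^v{}_v+2\cA_v\,\partial_\mu(\sqrt{-g}F^{v\mu})
\simeq-\tfrac12\sqrt{-g}\,(R-2\Lambda-F^2),
\eeq
where $\simeq$ is equality up to a total derivative. The second step uses
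$F_{v\mu}=-\partial_\mu\cA_v$ and the fact that $\sqrt{-g}R^v{}_v$ is the
divergence of the Komar form. The Euler-Lagrange equations are thus consequences of
the Einstein-Maxwell equations.

Only boundary terms therefore survive,
$8\pi\delta\cM=\Theta(\infty)-\Theta(s_0)$. Integrating the $s$-derivatives in
(\ref{Lag}) by parts gives
\begin{align}
\Theta&=\int d^nx\,\big\{-\tfrac12W'\delta\sqrt\sigma+2\cA_v\,\delta(\sqrt\sigma E)
-U^A\delta(\sqrt\sigma\zeta_A)+\sqrt\sigma\,\Theta_1\big\},\\
\Theta_1&=\tfrac12W\big\{\delta\theta-\theta\,\delta\psi
-(\theta+\psi')\,\delta\ln\sqrt\sigma+\chi^{AB}\delta\sigma_{AB}
+4\,b'\!\cdot\delta b\big\}\nonumber\\
&\quad-(\nabla\!\cdot U)(\delta\psi+\delta\ln\sqrt\sigma)
+\tfrac12\nabla^AU^B\delta\sigma_{AB}
+2\big(U_Af^{AB}-EU^B-\nabla^B\cA_v\big)\delta b_B .\nonumber
\end{align}
On $\cB$ the Killing field is null and normal to the section, so $W=U^A=0$. Also
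$\cA_v=-\Phi$ and $W'=4\pi T$ there. Hence $\Theta_1=0$ and
$\Theta(s_0)=-8\pi(T\delta S+\Phi\delta Q)$. At large $r$ we have
$\delta\sqrt\sigma=\delta\theta=0$, so only the trace-free part of $\chi$
contributes, and the fall-off conditions give
$\Theta_1=O(r^{-n-1})+O(r^{1-2n})$. As $n\ge2$, this leaves
$\Theta(\infty)=8\pi\,\delta J(X)$. The result, for every $\delta z$, is
\beq\label{first}
\delta\cM_0+P\,\delta\cV=T\delta S+\delta J(X)+\Phi\,\delta Q .
\eeq

A stationary black hole is thus a critical point of $\cM-TS-J(X)-\Phi Q$, with
$P$, $T$, $X$ and $\Phi$ held fixed. Let $\cE$ be the Hessian at this point,
\beq\label{energy}
\cE=\delta^2\cM-T\delta^2S-\delta^2J(X)-\Phi\,\delta^2Q .
\eeq
This is the second variation which, on spacelike slices, Hollands and Wald showed
to be the canonical energy. Here it is evaluated on $\cN$, and (\ref{energy}) is
taken as the definition. Call a perturbation $\eta=\delta z$ {\it isentropic} if
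$\delta S=\delta J=\delta Q=0$. Following \cite{HW}, call the black hole
{\it stable} if $\cE(\eta,\eta)\ge0$ for all isentropic $\eta$.

Now let $z_P$ be the data of a smooth family of stationary black holes with fixed
$S$, $J$ and $Q$, as is needed to define $\beta_S$. The tangent $\eta_*=dz_P/dP$ is
isentropic. Differentiating $M(P)=\cM(z_P;P)$ and using (\ref{first}) gives
\beq
V(P)=\cV(z_P),
\eeq
so the thermodynamic volume is the renormalised volume of the light front. Next,
(\ref{first}) holds at $z_P$ for every $P$ and every fixed vector $\eta$, and it can
be differentiated with respect to $P$. If $\eta$ is isentropic at the pressure in
question, the terms containing derivatives of $T$, $X$ and $\Phi$ vanish, leaving
\beq\label{response}
\cE(\eta_*,\eta)=-\delta_\eta\cV .
\eeq
For $\eta=\eta_*$ the right-hand side is $-dV/dP$, and we arrive at the central
identity,
\beq\label{main}
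V\beta_S=\cE(\eta_*,\eta_*),\qquad
v_s^{-2}=1+\frac M{V^2}\,\cE(\eta_*,\eta_*).
\eeq
No stability assumption has been made so far. Note that $\cE$ refers to a single
value of $\Lambda$: the data of the black hole at a neighbouring pressure are being
used as a perturbation, in general time-dependent, of the black hole at pressure $P$.

The identity also has a form that is exact at finite amplitude. From
(\ref{affine}), $\cM(z_{\tilde P};P)=M(\tilde P)+(P-\tilde P)V(\tilde P)$, and so
\beq\label{finite}
\cM(z_{\tilde P};P)-M(P)=\int_P^{\tilde P}(p-P)\,V(p)\,\beta_S(p)\,dp .
\eeq
If $\beta_S(P)<0$ this is negative for all $\tilde P\ne P$ close to $P$. There are
then exact solutions of the constraints, arbitrarily near the black hole, with the
same $P$, $S$, $J$ and $Q$ and strictly smaller mass. {\it Negative compressibility
therefore implies violation of the local Penrose inequality.}

The dynamical meaning of this is as in \cite{FMR}, and rests on the same
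assumption that the data evolve in accordance with cosmic censorship. The event
horizon then meets $\cN$ at $r\ge r_B$, so the final entropy is at least $S$, while
$J$, $Q$ and the mass are conserved. If $T>0$, the neighbouring stationary black
holes with these $J$ and $Q$ and with entropy at least $S$ have mass at least
$M(P)$. The perturbed black hole cannot settle down to any of them.

For a stable black hole (\ref{main}) gives $\beta_S\ge0$, and the Cauchy-Schwarz
inequality applied to (\ref{response}) gives more. Every isentropic perturbation
obeys
\beq\label{CS}
(\delta_\eta\cV)^2\le V\beta_S\,\cE(\eta,\eta),
\eeq
with equality for $\eta=\eta_*$. When $\beta_S>0$, $\eta_*$ is thus the cheapest way
of changing the volume at constant area, which gives a precise meaning to the
breathing mode suggested in \cite{Dolan4}.

The inequality (\ref{CS}) also determines which stable black holes are
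incompressible. Suppose that $\beta_S=0$, so that $\delta_\eta\cV=0$ for all
isentropic $\eta$. First take, in terms of the area radius,
\beq
\delta h=rh',\qquad\delta b=rb'-b,\qquad\delta r_B=\delta q=\delta j=0 .
\eeq
This generates $h(r)\to h(kr)$, $b(r)\to b(kr)/k$, under which (\ref{psi}) gives
$\psi(r)\to\psi(kr)$. Hence
\beq
\delta\cV=-\oint\int_{r_B}^\infty e^\psi\,\psi'\,r^{n+1}dr .
\eeq
As $\psi'\ge0$, this vanishes only if $\psi'=0$. Then (\ref{psi}) and
(\ref{falloff}) give $h=\mathring h$, $b=0$ and $\psi=0$. Next vary $r_B$ alone, by
$\delta r_B=r_B-\bar r$ with $\bar r=\oint r_B^n/\oint r_B^{n-1}$. This is
isentropic, and
\beq
\delta\cV=\oint r_B^{n-1}(r_B-\bar r)^2,
\eeq
so $r_B$ is constant and the slicing $s=r$ is adapted.

The constraints now give $E=q/r^n$ and $\zeta=j/r^n$. Integrating (\ref{aux}) from
infinity, the constancy of $\cA_v$ on $\cB$ forces $q$ to be constant, and the
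vanishing of $U$ on $\cB$ forces $U=\{(r_B/r)^{n+1}-1\}X$. Finally, vary $\int\cL$
by a trace-free $\delta\sigma_{AB}$ of compact support. The sections are round,
$\chi$ is pure trace and $\nabla_AU_B$ is antisymmetric, so the only contribution is
$-\int\sqrt\sigma\,\zeta^A\zeta^B\delta\sigma_{AB}$. Thus $\zeta_A\zeta_B$ is pure
trace, which for $n\ge2$ means that $\zeta=0$ and hence $U=0$. Equation (\ref{C4})
then gives
\beq\label{RN}
W=1+\lambda r^2-\frac\mu{r^{n-1}}+\frac{2q^2}{n(n-1)\,r^{2n-2}}
\eeq
with $\mu$ constant, which is the Reissner-Nordstr\"om-AdS solution. Conversely,
(\ref{psi}) and (\ref{vol}) show that $\cV$ has no first order isentropic variation
about this solution, so $\beta_S=0$ there.

We conclude that {\it a stable black hole has $\beta_S\ge0$, with equality if and
only if it is Reissner-Nordstr\"om-AdS} (including $Q=0$). Every other stable black
hole of positive mass has $0<v_s<1$. The three perturbations used in the proof share
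all the rotational symmetries of the family, so stability is needed only within that
symmetry class. In particular, non-axisymmetric superradiant instabilities of an
axisymmetric black hole do not affect the conclusion.

As an illustration, and a check, consider slowly rotating charged black holes in any
dimension \cite{Aliev,GHKMS}. To first order their data are those of (\ref{RN}),
with $j=Y$ and $b=\alpha(r)Y$, where $Y$ is a small Killing one-form of the unit
sphere. By (\ref{first}), second order changes of the data at fixed $S$, $J$ and $Q$
do not affect the mass to second order. The constraints give
$r^n\zeta=(1-2q\alpha)Y$ and $\psi'=2\alpha'^2|Y|^2/nr$, where $|Y|$ is the norm on
the unit sphere. Integrating the term in $\psi$ by parts, (\ref{affine}) becomes
\beq
\cM=M_{RN}+\frac1{8\pi}\oint|Y|^2\int_{r_B}^\infty\Big\{r^{n-2}W\alpha'^2
+2(n-1)r^{n-4}\alpha^2+\frac{(1-2q\alpha)^2}{r^{n+2}}\Big\}dr,
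\eeq
with $M_{RN}=n\varpi\mu/16\pi$. This is strictly convex in $\alpha$, and its minimum
is at $\alpha=2q\,r^{1-n}/\{(n^2-1)\mu\}$, the known magnetic dipole field. Using
$\oint|Y|^2=32\pi^2(n+1)J^2/\varpi$, where $J^2=\sum_iJ_i^2$,
\beq
M=M_{RN}+\frac{4\pi J^2}{\varpi r_B^{n+1}}\Big(1-\frac{M_Q}{M_{RN}}\Big)+O(J^4),
\qquad M_Q=\frac{2\pi Q^2}{(n-1)\varpi r_B^{n-1}} .
\eeq
For $n=2$ this agrees with the exact relation
$M^2=M_{RN}^2+J^2(r_B^{-2}+\lambda)$ of \cite{CCK}, in which $S=\pi r_B^2$. Since
$M_{RN}$ is linear in $P$, with slope $\varpi r_B^{n+1}/(n+1)$,
\beq
\beta_S=\frac{8\pi M_Q\,J^2}{(D-1)M_{RN}^3}+O(J^4).
\eeq
Charge therefore softens a slowly rotating black hole in every dimension, making
$\beta_S$ quadratic in $J$ instead of quartic.

The argument so far bounds $v_s$ from above. Lower bounds can be found for Kerr-AdS
black holes, and for these neither stability nor the assumption on $\cN$ is needed.
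There are $N=\lfloor(n+1)/2\rfloor<n$ rotation parameters $a_i$, with
$\lambda a_i^2<1$, and it is convenient to set $a_i=0$ for $N<i\le n$. With $r_h$
the horizon radius and $y=\lambda r_h^2$, define
\beq
u=\frac y{1+y},\qquad w_i=\frac{1+\lambda a_i^2}{1-\lambda a_i^2},\qquad
w_\pm=\sum_{i=1}^nw_i^{\pm1},\qquad m=\frac{S(1+y)}{4\pi r_h}.
\eeq
The thermodynamic quantities of \cite{GPP,DolanD} are then
\beq
M=mw_+,\quad\ \lambda J_i^2=m^2(w_i^2-1),\quad\
S=\frac\varpi4r_h^n\prod_{i=1}^n\Big(1+\frac{w_i-1}{2u}\Big),\quad\
\Omega_i=\frac{(1+y)a_i}{r_h^2+a_i^2}.
\eeq
Let a dot denote $P\partial_P$ at fixed $S$ and $J$, and put $\tau=\dot y/y$. Then
\beq
\frac{2\dot m}m=1-(1-2u)\tau,\qquad
2\dot w_i=(1-2u)(w_i-w_i^{-1})\tau,\qquad \dot u=u(1-u)\tau,
\eeq
and $\dot S=0$ reduces to $\tau=n/w_-$. Writing $x=w_+-n\ge0$, two derivatives of
$M$ give
\beq
PV=\frac m2(x+2nu),\qquad P^2V\beta_S=\frac m4\Big(w_+-\frac{n^2}{w_-}\Big),
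\eeq
which is the result of \cite{DolanD} in different variables. Hence
\beq\label{rhobeta}
\rho\beta_S=\frac{(n+x)(n+x-n^2/w_-)}{(x+2nu)^2}.
\eeq

Since $1\le w_i\le1+x$, we have $n-w_-=\sum_i(w_i-1)/w_i\ge x/(1+x)$, with equality
for a single spin. Substituting in (\ref{rhobeta}),
\beq
\rho\beta_S\le(n-1)\,\frac{n+x}{n+(n-1)x}\,\Big(\frac x{x+2nu}\Big)^2<n-1,
\eeq
and so, at every positive pressure and for all spins,
\beq\label{bound1}
v_s^2>\frac1{D-2}.
\eeq
For $D\ge5$ a singly spinning black hole has $T>0$ for all $u$ and $x$, and the
bound is approached, at any given pressure, when $u\ll x\ll1$.

The four-dimensional bound of \cite{Dolan4} survives in all dimensions for black
holes that obey the Hawking-Reall condition $\Omega_i^2\le\lambda$ \cite{HR}. This
condition is equivalent to $\lambda a_i^2\le y^2$. As $w_-\le n$, equation
(\ref{rhobeta}) gives $\rho\beta_S\le x(n+x)/(x+2nu)^2$, which is less than one
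provided that
\beq
x(1-4u)<4nu^2 .
\eeq
This is immediate for $u\ge\frac14$. For $u<\frac14$ the condition gives
$w_i-1\le2y^2/(1-y^2)=2u^2/(1-2u)$, so that $x(1-4u)\le2Nu^2<4nu^2$. Therefore
\beq\label{bound2}
v_s^2>\frac12\qquad{\rm whenever\ all}\quad\Omega_i^2\le\lambda .
\eeq
This is also sharp. Black holes with $y\ge1$ have $T>0$ and satisfy the condition
for all spins, and $\rho\beta_S\to1$ as $x\to\infty$ because $w_-\ge n-N>0$. The same
limit shows that (\ref{bound1}) is sharp in $D=4$. A Kerr-AdS black hole with
$v_s\le1/\sqrt2$ must therefore violate the Hawking-Reall bound, which places it in
the regime of superradiant instability \cite{GHIW}.

The general argument has definite limits. It does not cover light fronts that form
caustics outside the horizon, and so it excludes black rings. It does not establish
the stability of any particular solution, and $\beta_S>0$ is not sufficient for
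stability, as ultra-spinning Kerr-AdS black holes show. It would be interesting to
know whether (\ref{main}) extends to light fronts with caustics.

In summary, the mass of data on an ingoing light front is linear in the pressure,
and it follows that $V\beta_S$ is the canonical energy of a perturbation that
preserves the area, the charge and the angular momenta. The non-negative
compressibility and the bound $v_s\le c$, first found for Kerr-AdS, are consequently
necessary conditions for stability of Einstein-Maxwell black holes with such a
light front, in any dimension $D\ge4$. Among the stable ones only
Reissner-Nordstr\"om-AdS is incompressible. For Kerr-AdS itself the speed of sound
obeys the sharp lower bounds (\ref{bound1}) and (\ref{bound2}).

\begin{thebibliography}{99}
\bibitem{Bekenstein} J.D. Bekenstein, Phys. Rev. D {\bf 7} (1973) 2333.
\bibitem{Hawking} S.W. Hawking, Commun. Math. Phys. {\bf 43} (1975) 199.
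\bibitem{KRT} D. Kastor, S. Ray and J. Traschen, Class. Quantum Grav. {\bf 26} (2009) 195011, arXiv:0904.2765.
\bibitem{Enthalpy} B.P. Dolan, Class. Quantum Grav. {\bf 28} (2011) 125020, arXiv:1008.5023.
\bibitem{CGKP} M. Cveti\v c, G.W. Gibbons, D. Kubiz\v n\'ak and C.N. Pope, Phys. Rev. D {\bf 84} (2011) 024037, arXiv:1012.2888.
\bibitem{Dolan4} B.P. Dolan, Phys. Rev. D {\bf 84} (2011) 127503, arXiv:1109.0198.
\bibitem{DolanD} B.P. Dolan, {\it The compressibility of rotating black holes in $D$-dimensions}, arXiv:1308.5403.
\bibitem{Boyle} B.P. Dolan, {\it Black holes and Boyle's law}, arXiv:1408.4023.
\bibitem{DKKMT} B.P. Dolan, D. Kastor, D. Kubiz\v n\'ak, R.B. Mann and J. Traschen, Phys. Rev. D {\bf 87} (2013) 104017, arXiv:1301.5926.
\bibitem{Sen} M.S. Ali, A. Mondal and S.G. Ghosh, arXiv:2601.01814.
\bibitem{MPD} R.B. Mann, B. Pourhassan and A. Dehghani, arXiv:2609.14108.
\bibitem{KNR} J. Kunz, F. Navarro-L\'erida and E. Radu, arXiv:gr-qc/0702086.
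\bibitem{IM} T. Ishii and K. Murata, {\it Geons and black resonators in AdS$_5$}, arXiv:1810.11089.
\bibitem{CI} P.T. Chru\'sciel and L. Ifsits, {\it The cosmological constant and the energy of gravitational radiation}, arXiv:1603.07018.
\bibitem{CP} P.T. Chru\'sciel and T.-T. Paetz, {\it The mass of light-cones}, arXiv:1401.3789.
\bibitem{HW} S. Hollands and R.M. Wald, Commun. Math. Phys. {\bf 321} (2013) 629, arXiv:1201.0463.
\bibitem{Keir} J. Keir, {\it Stability, instability, canonical energy and charged black holes}, arXiv:1306.6087.
\bibitem{GHIW} S.R. Green, S. Hollands, A. Ishibashi and R.M. Wald, arXiv:1512.02644.
\bibitem{FMR} P. Figueras, K. Murata and H.S. Reall, {\it Black hole instabilities and local Penrose inequalities}, arXiv:1107.5785.
\bibitem{Kumar} N. Kumar, arXiv:2606.28427.
\bibitem{ABM} A. Al Balushi and R.B. Mann, arXiv:1909.06419.
\bibitem{IABM} M.T.N. Imseis, A. Al Balushi and R.B. Mann, arXiv:2007.04354.
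\bibitem{IW} V. Iyer and R.M. Wald, Phys. Rev. D {\bf 50} (1994) 846, arXiv:gr-qc/9403028.
\bibitem{Aliev} A.N. Aliev, Phys. Rev. D {\bf 75} (2007) 084041, arXiv:hep-th/0702129.
\bibitem{GHKMS} F. Gray, R.A. Hennigar, D. Kubiz\v n\'ak, R.B. Mann and M. Srivastava, arXiv:2112.07649.
\bibitem{CCK} M.M. Caldarelli, G. Cognola and D. Klemm, Class. Quantum Grav. {\bf 17} (2000) 399, arXiv:hep-th/9908022.
\bibitem{GPP} G.W. Gibbons, M.J. Perry and C.N. Pope, Class. Quantum Grav. {\bf 22} (2005) 1503, arXiv:hep-th/0408217.
\bibitem{HR} S.W. Hawking and H.S. Reall, Phys. Rev. D {\bf 61} (2000) 024014, arXiv:hep-th/9908109.
\end{thebibliography}

\end{document}
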